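\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial\Omega}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathbb G}
\newcommand{\CN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Well-posedness criteria]{Well-posedness criteria for semilinear elliptic equations with a similarity transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study boundary value problems with bounded or unbounded measure data for $-\Delta u+\rho^{-2-\alpha}h(\rho^\alpha u)=0$, where $\rho$ is the distance to the boundary and $h(t)/t$ is positive and nondecreasing. In a $C^2$ domain, every generalized boundary trace belongs to exactly one solution if and only if $\alpha>N-1$, $\int_0^1h(t)t^{-2}dt<\infty$, $h$ satisfies the Keller--Osserman condition, and $h(t)=\alpha(\alpha+1)t$ has only one positive root. In a Lipschitz domain the critical value $N-1$ is replaced by the upper Minkowski dimension of harmonic measure. For power nonlinearities in Lipschitz domains, subcriticality, unique solvability and stability are equivalent, respectively, to the finiteness, boundedness and continuity of one explicit function on the boundary. For general convex $h$, stability does not imply uniqueness at the critical value.

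\vskip 2mm
\noindent keywords: \textit{absorption, boundary trace, subcriticality, very singular solution, Lipschitz domain, harmonic measure.}
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain, $\rho(x)=\dist(x,\bd)$ and $\alpha>0$. This paper is concerned with the equation
\begin{equation}\label{eq}
-\Delta u+H(u)=0\quad\text{in }\Omega,\qquad H(u):=\rho^{-2-\alpha}h(\rho^\alpha u).
\end{equation}
The only standing assumption on $h$ is that
\begin{equation}\label{h}
\begin{gathered}
h\in C(\R)\text{ is odd, and}\\
k(t):=h(t)/t\text{ is positive and nondecreasing on }(0,\infty).
\end{gathered}
\end{equation}
This holds if $h$ is continuous, odd, and positive and convex on $(0,\infty)$. Below, convexity of $h$ always refers to $(0,\infty)$. The equation is preserved by the similarity transformation $u\mapsto\lambda^\alpha u(\lambda\,\cdot)$, so we assume that $\operatorname{diam}\Omega\le1$. We shall meet the Dini and Keller--Osserman conditions,
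\[
\text{(D)}\quad\int_0^1\frac{h(t)}{t^2}\,dt<\infty,\qquad\qquad
\text{(KO)}\quad\int_1^\infty\Big(\int_0^th(s)\,ds\Big)^{-1/2}dt<\infty .
\]

The choice $h(t)=t^q$ gives $H(u)=\rho^\beta u^q$ with $\beta=\alpha(q-1)-2$. In $C^2$ domains the subcritical theory of this equation is due to Gmira and V\'eron \cite{GV} and to Marcus and V\'eron \cite{MV98,MV03}. Bhakta and Marcus \cite{BM} extended it to convex $h\in C^1$. They proved existence and uniqueness for arbitrary generalized boundary data when $\alpha>N-1$, $h$ is strictly convex, (KO) holds, $h(t)=O(t^{1+\ep})$ at zero and the equation satisfies a global barrier condition. In Lipschitz domains, Marcus and V\'eron \cite{MV11} obtained existence and uniqueness for $\Delta u=u^q$, provided that $\Omega$ has a tangent cone at every boundary point and $q$ is below an exponent defined by interior cones. Our aim is to replace these sufficient conditions by necessary and sufficient ones.

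\medskip
\noindent\textit{Notation.} Fix $x_0\in\Omega$. Let $G$ be the Green function of $-\Delta$, $g=G(x_0,\cdot)$, and $K_y$ the Martin kernel with pole $y\in\bd$ and $K_y(x_0)=1$. The corresponding integral operators are $\G$ and $\K$. Let $\omega^x$ be the harmonic measure at $x$, and put $\omega=\omega^{x_0}$ and $\omega(y,r)=\omega(B_r(y))$. If $\{\Omega_n\}_{n\ge1}$ is an exhaustion of $\Omega$ by Lipschitz domains containing $x_0$, then $\omega_n$ is the harmonic measure of $\Omega_n$ at $x_0$. Solutions are continuous functions that satisfy the equation in the sense of distributions.

\begin{definition}
Let $\mu$ be a finite signed measure on $\bd$. We denote by $u_\mu$ the solution, if there is one, of
\begin{equation}\label{finite}
u+\G[H(u)]=\K[\mu],\qquad H(u)\in L^1(\Omega,g\,dx).
\end{equation}
Equation \eqref{eq} is \emph{subcritical} if $u_\mu$ exists for every $\mu$. It is \emph{stable} if, in addition, $u_{\mu_j}\to u_\mu$ locally uniformly whenever $\mu_j\to\mu$ weakly.
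\end{definition}

\begin{definition}\label{d:trace}
Let $\mathcal B_{reg}$ be the set of pairs $\nu=(F,\mu)$, where $F\subset\bd$ is closed and $\mu$ is a nonnegative Radon measure on $\bd\setminus F$. We regard $\nu$ as the measure that equals $\mu$ off $F$ and is infinite on every set meeting $F$. A nonnegative solution $u$ has \emph{boundary trace} $\nu$ if, for every exhaustion,
\begin{itemize}
\item[(a)] $\int\phi u\,d\omega_n\to\int\phi\,d\mu$ for all $\phi\in C(\bar\Omega)$ vanishing near $F$;
\item[(b)] $\int_Ou\,d\omega_n\to\infty$ for all open sets $O\subset\R^N$ that meet $F$.
\end{itemize}
The \emph{generalized boundary value problem is uniquely solvable} if each $\nu\in\mathcal B_{reg}$ is the trace of exactly one nonnegative solution. A solution with trace $(\{y\},0)$ is called \emph{very singular} at $y$.
\end{definition}

The use of harmonic measure follows \cite{MV11}. In a $C^2$ domain this trace differs from that of \cite{BM} only by the positive continuous factor $d\omega/dS$.

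Our first result settles the problem in the setting of \cite{BM}.

\begin{theorem}\label{t:smooth}
Let $\Omega$ be of class $C^2$.

{\rm(i)} The generalized boundary value problem is uniquely solvable if and only if $\alpha>N-1$, conditions {\rm(D)} and {\rm(KO)} hold, and
\begin{equation}\label{root}
h(t)=\alpha(\alpha+1)t\quad\text{has exactly one positive root.}
\end{equation}

{\rm(ii)} In that case there is $C$ such that, for every closed $F\neq\emptyset$, the solution $U_F$ with trace $(F,0)$ satisfies
\[
C^{-1}\rho(x)\dist(x,F)^{-\alpha-1}\le U_F(x)\le C\rho(x)\dist(x,F)^{-\alpha-1}\quad\forall x\in\Omega .
\]

{\rm(iii)} If $\alpha\le N-1$ and {\rm(KO)} holds, a nonnegative solution that vanishes continuously on $\bd\setminus\{y\}$ is identically zero.
\end{theorem}

If $h$ is convex and satisfies (D), then $k$ is strictly increasing, since otherwise $h$ would be linear near zero. Moreover (D) gives $k(0+)=0$ and (KO) gives $k(\infty)=\infty$. So \eqref{root} can be omitted for convex $h$.

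In Lipschitz domains the answer is expressed through
\begin{equation}\label{Phi}
a(y,r)=\frac{r^\alpha}{\omega(y,r)},\qquad \Phi_c(y)=\int_0^1k\big(c\,a(y,r)\big)\frac{dr}r\qquad(y\in\bd,\ c>0)
\end{equation}
and the upper Minkowski dimension of harmonic measure,
\[
\alpha_\Omega=\inf\Big\{d>0:\ \inf_{y\in\bd,\ 0<r\le1}r^{-d}\omega(y,r)>0\Big\}.
\]
In a $C^1$ domain $\alpha_\Omega=N-1$. In a polygon with smallest angle $\vartheta$, $\alpha_\Omega=\pi/\vartheta$.

\begin{theorem}\label{t:finite}
Let $\Omega$ be a bounded Lipschitz domain.

{\rm(i)} Equation \eqref{eq} is subcritical if and only if $\Phi_c$ is finite on $\bd$ for every $c>0$.

{\rm(ii)} It is stable if and only if $\Phi_c\in C(\bd)$ for every $c>0$. In that case $\mu_j\to\mu$ weakly also implies $H(u_{\mu_j})\to H(u_\mu)$ in $L^1(\Omega,g\,dx)$.

In a $C^2$ domain, each of the two properties holds if and only if $\alpha>N-1$ and {\rm(D)} holds.
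\end{theorem}

\begin{theorem}\label{t:main}
Let $\Omega$ be a bounded Lipschitz domain.

{\rm(i)} If the generalized boundary value problem is uniquely solvable, then {\rm(KO)} holds and
\begin{equation}\label{B}
\Phi_c\text{ is finite for every }c>0\text{ and bounded for some }c>0.
\end{equation}
In particular {\rm(D)} holds and $\alpha\ge\alpha_\Omega$.

{\rm(ii)} If $\alpha>\alpha_\Omega$, $k$ is strictly increasing and {\rm(D)}, {\rm(KO)} hold, then the problem is uniquely solvable.

{\rm(iii)} Suppose that $h$ is convex and
\begin{equation}\label{nabla}
\limsup_{t\to0}k(t)/k(2t)<1 .
\end{equation}
Then, for every $\alpha>0$, conditions {\rm(KO)} and \eqref{B} are necessary and sufficient for unique solvability.
\end{theorem}

Thus, for convex $h$ and $\alpha\ne\alpha_\Omega$, unique solvability is equivalent to $\alpha>\alpha_\Omega$, (D) and (KO). For powers, Theorems \ref{t:finite} and \ref{t:main} give the following statement. It needs no tangent cones and includes the critical exponent.

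\begin{corollary}\label{c:power}
Let $\Omega$ be a bounded Lipschitz domain, $q>1$, $\beta>-2$, and
\[
\Phi(y)=\int_0^1r^{1+\beta}\omega(y,r)^{1-q}\,dr .
\]
The equation $\Delta u=\rho^\beta|u|^{q-1}u$ is subcritical if and only if $\Phi$ is finite on $\bd$. Its generalized boundary value problem is uniquely solvable if and only if $\Phi$ is bounded. It is stable if and only if $\Phi\in C(\bd)$.
\end{corollary}

One would like to drop \eqref{nabla}, so that (KO) and \eqref{B} characterize unique solvability for all convex $h$. This is false, even when the equation is stable.

\begin{theorem}\label{t:example}
There are a piecewise $C^1$ Lipschitz domain $\Omega\subset\R^2$ with $\alpha_\Omega=2$, and a convex $h\in C^1$ satisfying \eqref{h}, {\rm(D)} and {\rm(KO)}, with the following property. For $\alpha=2$, equation \eqref{eq} is stable and has a continuum of very singular solutions at one boundary point.
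\end{theorem}

For convex $h$, the only case in which we have no criterion is that of a non-smooth domain with $\alpha=\alpha_\Omega$ and $h$ violating \eqref{nabla}.

As an example, let $k$ be strictly increasing, with $k(t)=|\log t|^{-p_1}$ near zero and $k(t)=(\log t)^{p_2}$ near infinity. These nonlinearities are outside the scope of the uniqueness theorem of \cite{BM}. In a $C^2$ domain the problem is uniquely solvable exactly when $\alpha>N-1$, $p_1>1$ and $p_2>2$.

Following Marcus \cite{M12} and Ancona and Marcus \cite{AM}, we view a positive solution $u$ as a harmonic function for $-\Delta+H(u)/u$ and apply Ancona's theory \cite{An87}. In \cite{BM}, uniqueness comes from two-sided estimates at all scales. For Theorem \ref{t:main}(ii) we need a lower estimate only along one sequence of scales at each singular point, and Fatou's theorem does the rest.

Sections 2 and 3 contain linear preliminaries and a priori estimates. Theorem \ref{t:finite} is proved in Section 4. In Section 5 we construct the minimal solution with a given trace and bound it from below. Theorems \ref{t:main} and \ref{t:smooth} are proved in Section 6 and Theorem \ref{t:example} in Section 7. A Harnack type lemma is left to the Appendix.

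\section{\bf Definitions and preliminary results}

We write $f_1\sim f_2$ if $f_1/f_2$ lies between two positive constants. Lebesgue integrals over a subset of $\R^N$ are taken over its intersection with $\Omega$. The letter $\tau$ denotes a finite nonnegative measure on $\bd$, and $\|\tau\|$ its mass.

\subsection{\bf Harmonic measure}
Fix $r_0>0$, small compared with $\rho(x_0)$ and with the localization radius of $\Omega$; it may be decreased finitely many times. There is $M$ such that, for $y\in\bd$ and $r\le r_0$, we can choose a ball $Q_r(y)$, with center $A_r(y)$ and radius $r/M$, whose double lies in $\Omega\cap\{r/2<|x-y|<r\}$.

The following estimates are classical \cite{JK}. We have $\omega(y,2r)\le C\omega(y,r)$ and $\omega^x(B_{2r}(y))\ge c$ for $x\in\Omega\cap\bar B_r(y)$. There is $\gamma>0$ such that, for $r\le r_0$,
\begin{gather}
g\sim r^{2-N}\omega(y,r)\ \text{ in }Q_r(y),\qquad g\le C(\rho/r)^\gamma g(A_r(y))\ \text{ in }\Omega\cap B_r(y),\label{g}\\
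K_z\sim1/\omega(y,r)\ \text{ in }Q_r(y),\qquad z\in\bd\cap B_r(y),\label{Klow}\\
K_y(x)\le C\Big(\frac{\rho(x)}{|x-y|}\Big)^\gamma\frac1{\omega(y,|x-y|)}\qquad\forall x\in\Omega.\label{Kup}
\end{gather}
By \eqref{g}, $\omega(y,s)\le C(s/r)^\gamma\omega(y,r)$ for $s\le r\le r_0$. Summing \eqref{g} over the Whitney cubes of each size, we get
\begin{equation}\label{whit}
\int_{B_r(y)}g\,\rho^{b-2}dx\le C_b\,r^b\omega(y,r)\qquad(b>0,\ 0<r\le1).
\end{equation}
If $p\ge0$ is superharmonic in $\Omega$, the mean value inequality and a comparison with $G(\cdot,A_r(y))$ give
\begin{equation}\label{mean}
\frac1{|Q_r(y)|}\int_{Q_r(y)}p\,dx\le C\inf_{Q_r(y)}p\le C\frac{p(x_0)}{\omega(y,r)} .
\end{equation}
Finally, $\K[\tau]\omega_n\to\tau$ weakly on $\bar\Omega$, and $\int p\,d\omega_n\to0$ for every Green potential $p$; see \cite[Lemmas 2.2 and 3.1]{MV11} and \cite[Section 1.3]{AM}.

\subsection{\bf Schr\"odinger operators}
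Let $V\in C(\Omega)$ satisfy $0\le V\le\Lambda\rho^{-2}$ and put $L^V=-\Delta+V$. A superscript $V$ marks the kernels of $L^V$. Constants in this subsection depend only on $\Omega$, $x_0$ and $\Lambda$. Positive $L^V$-harmonic functions in $\Omega$ satisfy Harnack's inequality in the form $|\nabla\log u|\le C/\rho$. We use the following results of Ancona \cite{An87,An90}; see also \cite{AM}.

\smallskip
(A1) \emph{Boundary Harnack principle.} Suppose that two positive $L^V$-harmonic functions in the part of $\Omega$ inside a standard boundary cylinder vanish continuously on the corresponding part of $\bd$. Then their quotient is comparable to a constant in the cylinder of half the size.

\smallskip
(A2) \emph{Martin representation.} $K^V_y$ is the only positive $L^V$-harmonic function that vanishes on $\bd\setminus\{y\}$ and equals $1$ at $x_0$. Each positive $L^V$-harmonic function equals $\K^V[\sigma]$ for a unique finite measure $\sigma\ge0$ on $\bd$.

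\smallskip
(A3) \emph{Fatou's theorem.} Let $u=\K^V[\sigma]$ and let $w$ be $L^V$-superharmonic, with $0<w\le u$ and $\rho|\nabla\log w|$ bounded. Write the largest $L^V$-harmonic minorant of $w$ as $\K^V[f\sigma]$, $0\le f\le1$. Then $w/u\to f(y)$ non-tangentially at $\sigma$-a.e.\ $y$.

\smallskip
In (A3), the Fatou--Na\"\i m--Doob theorem gives the minimal fine limit. It is a non-tangential limit because $\rho|\nabla(w/u)|$ is bounded and $\bigcup_jB_{\ep\rho(x_j)}(x_j)$ is not minimally thin at $y$ when $x_j\to y$ non-tangentially.

Let $r\le r_0$ and $A=A_r(y)$. By (A1) and Harnack's inequality, the functions $K^V_y/K^V_y(A)$, $g^V/g^V(A)$ and $r^{N-2}G^V(\cdot,A)$ are comparable on $\Omega\cap\partial B_r(y)$. The maximum principle and the normalization at $x_0$ then give (cf.\ \cite{M19})
\begin{align}
G^V(x,A)&\sim g^V(A)K^V_y(x)&&\text{if }|x-y|\ge r,\label{GK}\\
K^V_y(x)&\sim r^{2-N}g^V(x)\,g^V(A)^{-2}&&\text{if }|x-y|=r.\label{KV}
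\end{align}
Consequently $K^V_y\le C_rg^V\le C_rg$ outside $B_r(y)$. Put
\[
J_y(r)=1+\int_{\Omega\setminus B_r(y)}gVK^V_y\,dx .
\]
The next lemma is related to Ancona's study of finely regular points in the appendix of \cite{VY}.

\begin{lemma}\label{l:J}
Let $y\in\bd$ and $r\le r_0$. Then:
\begin{itemize}
\item[(i)] $g/g^V\sim J_y(r)$ in $Q_r(y)$. Hence $J_z(s)\sim J_y(r)$ if $s\sim r$, $s\le r_0$ and $|z-y|\le Cr$.
\item[(ii)] $K^V_z\sim J_y(r)/\omega(y,r)$ in $Q_r(y)$, for $z\in\bd\cap B_{2r}(y)$.
\item[(iii)] $K^V_y(x)\le CJ_y(r)K_y(x)$ if $r/2\le|x-y|\le r$.
\item[(iv)] $J_y(r/2)-J_y(r)\ge cJ_y(r)\inf_{Q_r(y)}\rho^2V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=A_r(y)$ and $b(r)=g(A)/g^V(A)$. The identity $g(A)=g^V(A)+\int gVG^V(\cdot,A)\,dx$ and \eqref{GK} give $b(r)\ge cJ_y(r)$.

For the converse let $s=\ep r$, where $\ep<1/2$ is fixed by \eqref{g} so that $g\le g(A)/2$ in $\Omega\cap \bar B_s(y)$. The Green function of $D=\Omega\setminus\bar B_s(y)$ then satisfies $G_D(x_0,A)\ge g(A)/2$. The function $w=K^V_y+\G[\one_DVK^V_y]$ is positive and harmonic in $D$. Comparing it with $G_D(\cdot,A)$ outside $Q_r(y)$ and using \eqref{KV}, we find
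\[
J_y(s)=w(x_0)\ge cr^{N-2}K^V_y(A)g(A)\sim b(r)\sim b(s).
\]
Since $b\sim1$ on $[\ep r_0,r_0]$, this proves (i).

Assertion (ii) follows from (i), \eqref{KV} and \eqref{g}. Integrating over $Q_r(y)$ gives (iv). For (iii), let $z\in\bd$ be nearest to $x$. Then $g(x)/g^V(x)\sim J_z(\rho(x))\ge J_z(r)\sim J_y(r)$, while $K^V_y(x)/K_y(x)\sim J_y(r)^2g^V(x)/g(x)$ by \eqref{KV}.
\end{proof}

\subsection{\bf Solutions with finite data}
Problem \eqref{finite} has at most one solution, because the modulus of the difference of two solutions is subharmonic and bounded by a potential. If $u_\tau$ exists, then $0\le u_\tau\le\K[\tau]$ and $u_\tau$ has trace $(\emptyset,\tau)$. Conversely, a nonnegative solution with $\sup_n\int u\,d\omega_n<\infty$ has a least harmonic majorant $\K[\tau]$, and then $u=u_\tau$ by the Riesz decomposition. By the strong maximum principle, a nonnegative solution is either positive or identically zero.

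For a continuous supersolution $w\ge0$ of \eqref{eq}, and a fixed exhaustion, put
\[
\CN(w)=\Big\{\tau:\ \int(\K[\tau]-w)_+\,d\omega_n\to0\Big\}.
\]

\begin{lemma}\label{l:N}
{\rm(i)} If $u_\tau$ exists, then $u_\tau\le w$ if and only if $\tau\in\CN(w)$.

{\rm(ii)} $\CN(w)$ is closed in the total variation norm. It contains every nonnegative measure dominated by one of its elements, and the sum of any two mutually singular elements.

{\rm(iii)} If $\|\tau\|\delta_y\in\CN(w)$ for $\tau$-a.e.\ $y$, then $\tau\in\CN(w)$.
\end{lemma}

\begin{proof}
For (i), note that $\K[\tau]-u_\tau$ is a potential and $(u_\tau-w)_+$ is subharmonic. In (ii) only the last claim needs comment. We have
\[
(\K[\tau_1+\tau_2]-w)_+\le(\K[\tau_1]-w)_++(\K[\tau_2]-w)_++\min(\K[\tau_1],\K[\tau_2]),
\]
and the last term is a potential if $\tau_1\perp\tau_2$. For (iii), let $m=\|\tau\|$ and apply dominated convergence to $(\K[\tau]-w)_+\le m^{-1}\int(mK_y-w)_+d\tau(y)$.
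\end{proof}

By \eqref{h}, a sum of nonnegative solutions is a supersolution. Hence (i) shows that $\tau\mapsto u_\tau$ is nondecreasing and subadditive.

\section{\bf Global estimates of the solutions}

For a positive solution $u$ we write $V_u=H(u)/u=\rho^{-2}k(\rho^\alpha u)$. Part (i) of the next lemma is \cite[Lemma 3.1]{BM}. Part (ii) makes a barrier assumption unnecessary. Its idea goes back to Domar \cite{Do}; see also the appendix of \cite{AM}.

\begin{lemma}\label{l:KO}
Assume {\rm(KO)} and let $u$ be a nonnegative solution.

{\rm(i)} $u\le C\rho^{-\alpha}$. In particular $V_u\le\Lambda\rho^{-2}$, with $\Lambda$ independent of $u$.

{\rm(ii)} If $u$ vanishes continuously on $\bd\cap B_r(y)$, where $y\in\bd$ and $r\le r_0$, then $u\le Cr^{-\alpha}g/g(A_r(y))$ in $\Omega\cap B_{r/4}(y)$.
\end{lemma}

\begin{proof}
Let $R=\rho(x)/2$. The function $v(\xi)=R^\alpha u(x+R\xi)$ satisfies $\Delta v\ge3^{-2-\alpha}h(v)$ in the unit ball. So $v(0)\le C$ by the estimate of Keller and Osserman \cite{Ke,Os}.

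In (ii), the extension of $u$ by zero is subharmonic in $B_r(y)$. The local maximum principle holds with any exponent $p>0$. With $p=1/(2\alpha)$ it gives
\[
\sup_{B_{r/2}(y)}u^p\le Cr^{-N}\int_{B_r(y)}u^p\,dx\le Cr^{-N}\int_{B_r(y)}\rho^{-1/2}dx\le Cr^{-1/2}.
\]
Thus $u$ is at most $Cr^{-\alpha}$ times the harmonic measure of $\partial B_{r/2}(y)$ in $\Omega\cap B_{r/2}(y)$. Now apply (A1) with $V=0$.
\end{proof}

The next lemma does not assume (KO). For autonomous equations a quantitative result of this kind is due to Julin \cite{Ju}. We prove it in the Appendix.

\begin{lemma}\label{l:harnack}
Let $x\in\Omega$, $R=\rho(x)/20$ and $m>0$. The positive solutions of \eqref{eq} in $B_{10R}(x)$ with $u(x)\le m$ are uniformly bounded in $B_R(x)$.
\end{lemma}

\begin{proposition}\label{p:noKO}
If {\rm(KO)} fails, then for each positive solution $U$ there is a solution $u\ge U$ with $u(x_0)=U(x_0)+1$.
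\end{proposition}

\begin{proof}
For $t\ge0$ let $u_{n,t}$ be the solution in $\Omega_n$ with boundary values $U+t$. By comparison, $u_{n,t}(x_0)$ is nondecreasing and $1$-Lipschitz in $t$.

In $\Omega_n$ we have $H(s)\le C_nh(C_ns)$ for $s\ge0$. As (KO) fails, for each $m>0$ the problem $\psi''=C_nh(C_n\psi)$, $\psi(0)=m$, $\psi'(0)=0$ has a solution on $\R$. Then $\psi((x-x_0)\cdot e_1)$ is a bounded subsolution in $\Omega_n$, so $u_{n,t}(x_0)\ge m$ for large $t$. We can therefore choose $t_n$ so that $u_n=u_{n,t_n}$ satisfies $u_n(x_0)=U(x_0)+1$.

By Lemma \ref{l:harnack}, the set of points at which $\{u_n\}$ is bounded is open and closed in $\Omega$, and the bound is locally uniform. A subsequence converges to the required solution.
\end{proof}

\section{\bf Subcriticality}

We start with two remarks on $\Phi_c$. Since $a(y,s)\ge(s/r)^\alpha a(y,r)$ for $s\le r$,
\begin{equation}\label{Philow}
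\Phi_c(y)\ge\frac1\alpha\int_0^{c\,a(y,r)}k(t)\frac{dt}t\qquad(0<r\le1).
\end{equation}
Thus finiteness of $\Phi_c$ implies (D). Boundedness of $\Phi_c$ implies that $a$ is bounded, and hence that $\alpha\ge\alpha_\Omega$.

Next, $\int_\delta^1k(c\,a(y,r))\,dr/r$ is continuous in $y$ for $\delta>0$, because $\omega(\partial B_r(y))=0$ for all but countably many $r$. By Dini's theorem, $\Phi_c\in C(\bd)$ if and only if the integral in \eqref{Phi} converges uniformly in $y$.

\begin{lemma}\label{l:up}
For $m>0$, $R\le1$ and $\|\tau\|\le m$,
\begin{gather}
\int_{B_R(y)}gH(mK_y)\,dx\le Cm\int_0^Rk\big(Cm\,a(y,r)\big)\frac{dr}r,\label{up}\\
H(\K[\tau])\le\frac1m\int H(2mK_y)\,d\tau(y).\label{jensen}
\end{gather}
\end{lemma}

\begin{proof}
Let $E=\{x\in\Omega:r/2\le|x-y|<r\}$. By \eqref{Kup} and \eqref{whit},
\begin{equation}\label{annulus}
\rho^\alpha K_y\le Ca(y,r)\ \text{ in }E,\qquad\int_EgK_y\rho^{-2}dx\le C.
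\end{equation}
Summing over $r=2^{-i}R$ and using the doubling property, we get \eqref{up}. The convex function $\tilde h(t)=\int_0^{2t}k(s)\,ds$ satisfies $h(t)\le\tilde h(t)\le h(2t)$, so \eqref{jensen} follows from Jensen's inequality.
\end{proof}

In the converse estimate we allow $n=0$, with $\Omega_0=\{x_0\}$ and $\omega_0=\delta_{x_0}$. Put $R_n=\frac13\min(r_0,\dist(\Omega_n,\bd))$.

\begin{lemma}\label{l:low}
Suppose that $u=u_{m\delta_y}$ exists and that $\int u\,d\omega_n\ge\kappa m$, where $m,\kappa>0$. Then
\[
\int_0^{R_n}k\big(c_\kappa m\,a(y,r)\big)\frac{dr}r\le C_\kappa\Big(1-\frac1m\int u\,d\omega_n\Big),
\]
with positive constants independent of $y$, $m$ and $n$.
\end{lemma}

\begin{proof}
Let $r\le R_n$, and let $S=u(x_r)$ be the maximum of $u$ on $\Omega\cap\partial B_r(y)$. By the maximum principle, $u(x)\le CS\,\omega^x(B_{2r}(y))$ outside $B_r(y)$. Integration against $\omega_n$ gives $S\ge c\kappa m/\omega(y,r)$.

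On the other hand, $u\le mK_y\le Cm(\rho/r)^\gamma/\omega(y,r)$ where $r/2<|x-y|<2r$. Hence $\rho(x_r)\ge c_\kappa r$, and $u\le C_\kappa S$ in the ball $B_{\rho(x_r)/2}(x_r)$. The mean of $u$ over this ball is at least $S$. So $u\ge S/2$ on a part of it of measure at least $c_\kappa r^N$. By \eqref{g} and Harnack's inequality,
\[
\int_{r/2<|x-y|<2r}gH(u)\,dx\ge c_\kappa m\,k\big(c_\kappa m\,a(y,r)\big).
\]
Integrate with respect to $dr/r$. Since $\int G(x,\xi)\,d\omega_n(x)=g(\xi)$ for $\xi\notin\bar\Omega_n$, we have
\[
\int_{B_{2R_n}(y)}gH(u)\,dx\le\int\G[H(u)]\,d\omega_n=m-\int u\,d\omega_n,
\]
and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:finite}:}
(i) If $u_{m\delta_y}$ exists, then $\int u_{m\delta_y}d\omega_n\uparrow m$. Lemma \ref{l:low} with $\kappa=1/2$ shows that $\Phi_{c}(y)<\infty$ for $c=c_{1/2}m$. As $m$ is arbitrary, this proves necessity.

Conversely, let every $\Phi_c$ be finite. If $H(\K[\tau])\in L^1(g\,dx)$, the solutions in $\Omega_n$ with boundary values $\K[\tau]$ decrease to $u_\tau$, by dominated convergence in their Green representation. For a general $\tau$ of mass $m$, Lemma \ref{l:up} shows that this applies to the restriction $\tau_j$ of $\tau$ to $\{\Phi_{2Cm}\le j\}$. Since $\tau_j\uparrow\tau$, monotone convergence gives $u_\tau$. For signed $\mu$, solve in $\Omega_n$ with boundary values $u_{\mu^+}-u_{\mu^-}$. These solutions lie between $-u_{\mu^-}$ and $u_{\mu^+}$, and dominated convergence gives $u_\mu$.

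(ii) Suppose that the equation is stable. Then the functions $y\mapsto\int u_{m\delta_y}d\omega_n$ are continuous, so they increase to $m$ uniformly by Dini's theorem. By Lemma \ref{l:low}, the integrals \eqref{Phi} converge uniformly.

Conversely, suppose that they converge uniformly. Let $\mu_j\to\mu$ weakly, with total variations at most $m$. Outside $B_R(y)$ we have $H(2mK_y)\le C_{R,m}\rho^{\gamma-2}$, and $g\rho^{\gamma-2}$ is integrable by \eqref{whit}. Together with \eqref{up}, this gives
\[
\lim_{\delta\to0}\ \sup_{y\in\bd}\int_{\rho<\delta}gH(2mK_y)\,dx=0 .
\]
Since $|u_{\mu_j}|\le\K[|\mu_j|]$, it follows from \eqref{jensen} that $\{gH(u_{\mu_j})\}$ is uniformly integrable. Every subsequence of $\{u_{\mu_j}\}$ has a locally uniformly convergent subsequence. Its limit satisfies \eqref{finite} and therefore equals $u_\mu$. Both convergence statements follow.

In a $C^2$ domain $a(y,r)\sim r^{\alpha+1-N}$, which gives the last assertion. \qed

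\section{\bf Lower estimates of singular solutions}

Throughout this section \eqref{eq} is subcritical and (KO) holds.

Let $u$ be a positive solution and $V=V_u$. By Lemma \ref{l:KO} and (A2), $u=\K^V[\sigma]$ for some $\sigma$. Each $K_y$ is $L^V$-superharmonic, and by (A2) its Riesz decomposition has the form
\begin{equation}\label{theta}
K_y=\theta(y)K^V_y+\G^V[VK_y],
\end{equation}
with a Borel function $\theta:\bd\to[0,1]$. The zeros of $\theta$ correspond to the singular points in the fine trace theory of Dynkin and Kuznetsov \cite{DK}.

\begin{proposition}\label{p:trace}
The solution $u$ has a boundary trace $(F,\mu)$, and $\sigma=\theta\mu$ on $\bd\setminus F$. Every finite $\tau\le\mu$ belongs to $\CN(u)$. Every neighborhood of a point of $F$ carries measures in $\CN(u)$ of arbitrarily large mass.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{claim}
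\theta\tau\le\sigma\ \Longrightarrow\ u_\tau\le u .
\end{equation}
Where $u_\tau>u$ we have $V_{u_\tau}\ge V$, so $(u_\tau-u)_+$ is $L^V$-subharmonic. It is at most $\K[\tau]-\K^V[\theta\tau]$, which is an $L^V$-potential by \eqref{theta}. Hence it vanishes.

Let $\bd\setminus F$ be the union of the relatively open sets $O$ on which $\theta>0$ and $\int_O\theta^{-1}d\sigma<\infty$. Put $\mu=\theta^{-1}\sigma$ there. For relatively open $O\Subset\bd\setminus F$, \eqref{claim} and \eqref{theta} give
\[
u_{\one_O\mu}\le u\le\K[\one_O\mu]+\K^V[\one_{\bd\setminus O}\sigma].
\]
The last term vanishes continuously on $O$, by the bound following \eqref{KV}. This proves (a) in Definition \ref{d:trace}.

By the definition of $F$, each neighborhood of a point of $F$ carries measures $\tau$ of arbitrarily large mass with $\theta\tau\le\sigma$. So \eqref{claim} gives (b) and the remaining assertions.
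\end{proof}

\begin{proposition}\label{p:exist}
For each $\nu=(F,\mu)\in\mathcal B_{reg}$, the function
\[
u_\nu:=\sup\{u_\tau:\ \tau\text{ finite},\ 0\le\tau\le\nu\}
\]
is a solution with trace $\nu$.
\end{proposition}

\begin{proof}
The family is directed upward and locally uniformly bounded, so $u_\nu$ is a solution. It dominates $u_{m\delta_y}$ for all $y\in F$ and $m>0$, which gives (b).

Let $O=B_r(y)$, where $y\in\bd$, $r\le r_0$ and $\bar O\cap F=\emptyset$. For $\tau\le\nu$ we have $u_\tau\le\K[\one_O\mu]+u_{\one_{\bd\setminus O}\tau}$. By Lemma \ref{l:KO}(ii),
\[
u_{\one_O\mu}\le u_\nu\le\K[\one_O\mu]+C_rg\quad\text{in }\Omega\cap B_{r/4}(y).
\]
A partition of unity now gives (a).
\end{proof}

\begin{proposition}\label{p:min}
Assume that
\begin{equation}\label{small}
\lim_{c\to0}\ \sup_{\bd}\Phi_c=0 .
\end{equation}
Then every positive solution $u$ with trace $\nu=(F,\mu)$ satisfies $u\ge u_\nu$.
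\end{proposition}

\begin{proof}
By Lemma \ref{l:N} and Proposition \ref{p:trace}, it is enough to show that $m:=\sup\{t\ge0:t\delta_y\in\CN(u)\}$ is infinite for each $y\in F$. Suppose that it is finite, so that $m\delta_y\in\CN(u)$. By Lemma \ref{l:up} and \eqref{small}, there is $\ep>0$ such that
\[
\int_\Omega gH(2\K[\tau])\,dx\le\ep/2\quad\text{whenever }\|\tau\|=\ep .
\]
No element of $\CN(u)$ gives mass greater than $m$ to $\{y\}$. So Proposition \ref{p:trace} provides $\tau_j\in\CN(u)$ of mass $\ep$, concentrated on $B_{1/j}(y)\setminus\{y\}$. By Lemma \ref{l:N}, $w_j:=u_{m\delta_y+\tau_j}\le u$.

A subsequence of $\{w_j\}$ converges locally uniformly to a solution $w\le\min(u,(m+\ep)K_y)$. Thus $w=u_{t\delta_y}$ with $t\le m$. But $H(w_j)\le H(2mK_y)+H(2\K[\tau_j])$, and so
\[
\int w_j\,d\omega_n\ge m+\ep-\int\G[H(2mK_y)]\,d\omega_n-\frac\ep2 .
\]
Letting $j\to\infty$ and then $n\to\infty$, we obtain $t\ge m+\ep/2$, a contradiction.
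\end{proof}

The next lemma gives a lower bound at scale $r$ from the absorption at scales $O(r)$ alone.

\begin{lemma}\label{l:local}
There are constants $L\ge2$ and $\eta,c>0$ with the following property. If $y\in\bd$, $Lr\le r_0$, $\tau$ is concentrated on $B_r(y)$ and
\[
\int_{B_{Lr}(y)}gH(\K[\tau])\,dx\le\eta\|\tau\|,
\]
then $u_\tau(A_r(y))\ge c\|\tau\|/\omega(y,r)$.
\end{lemma}

\begin{proof}
Put $T=\|\tau\|/\omega(y,r)$ and $B=B_{Lr}(y)$. By \eqref{Klow}, $\K[\tau]\ge3c_1T$ in $Q_r(y)$ for some $c_1>0$. Outside $B$, \eqref{Kup} gives $\K[\tau]\le C\|\tau\|/\omega(y,Lr)\le CL^{-\gamma}T$. We fix $L$ so that this is at most $c_1T$. Write
\[
u_\tau=\K[\tau]-\G[\one_BH(u_\tau)]-\G[\one_{\Omega\setminus B}H(u_\tau)].
\]
The second potential is at most $\K[\tau]\le c_1T$ in $\Omega\setminus B$. By the domination principle it is at most $c_1T$ in $\Omega$. By \eqref{mean}, the mean of the first potential over $Q_r(y)$ is at most $C\eta T$, which is less than $c_1T$ for small $\eta$. So the mean of $u_\tau$ over $Q_r(y)$ is at least $c_1T$, and Harnack's inequality completes the proof.
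\end{proof}

\begin{corollary}\label{c:scale}
Let $\nu=(F,\mu)$, $y\in F$, $Lr\le r_0$ and $\ep>0$. Suppose that
\begin{equation}\label{goodscale}
a(y,s)\le C_1(s/r)^\ep a(y,r)\qquad\forall s\le r .
\end{equation}
Then $u_\nu(A_r(y))\ge cr^{-\alpha}$, where $c>0$ depends on $C_1$ and $\ep$ but not on $\nu,y,r$.
\end{corollary}

\begin{proof}
Take $\tau=m\delta_y$ with $m=t/a(y,r)$. By \eqref{up},
\[
\int_{B_{Lr}(y)}gH(\K[\tau])\,dx\le Cm\int_0^Lk(Cts^\ep)\frac{ds}s .
\]
Subcriticality implies (D), so this is at most $\eta m$ for a small fixed $t>0$. Apply Lemma \ref{l:local}.
\end{proof}

\section{\bf The generalized boundary value problem}

\subsection{\bf In Lipschitz domains}\mbox{}

\smallskip
\noindent{\bf Proof of Theorem \ref{t:main}(i):}
Solvability for the data $m\delta_y$ implies, as in Section 4, that every $\Phi_c$ is finite. So the equation is subcritical. A solution that dominates the one with trace $(\bd,0)$ has the same trace. Hence (KO) holds, by Proposition \ref{p:noKO}.

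We claim that $\kappa:=\inf_yu_{\delta_y}(x_0)>0$. Otherwise there are distinct points $y_j\to y$, $y_j\ne y$, with
\[
\sum_ju_{\delta_{y_j}}(x_0)<u_{\delta_y}(x_0).
\]
Let $\nu=(\{y\},\sum_j\delta_{y_j})$ and $w=\lim_ju_{\delta_{y_1}+\dots+\delta_{y_j}}$. Since $u_{\delta_{y_1}+\dots+\delta_{y_j}}\le w\le u_\nu$ for all $j$, the solution $w$ has trace $\nu$. By subadditivity, $w(x_0)<u_{\delta_y}(x_0)\le u_\nu(x_0)$. This contradicts uniqueness.

Lemma \ref{l:low} with $n=0$ and $m=1$ now shows that $\Phi_{c_\kappa}$ is bounded. The last assertion follows from \eqref{Philow}. \qed

\medskip
Parts (ii) and (iii) start in the same way. Assume subcriticality, (KO) and \eqref{small}. Existence is given by Proposition \ref{p:exist}, and only the zero solution has trace zero. Let $u$ be a solution with trace $\nu=(F,\mu)\neq0$, and let $V,\sigma,\theta$ be as in Section 5. By Proposition \ref{p:min}, $0<u_\nu\le u$. Hence $u_\nu$ is $L^V$-superharmonic, and (A3) gives $f$, $0\le f\le1$, such that
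\begin{equation}\label{fatou}
u_\nu\ge\K^V[f\sigma],\qquad u_\nu/u\to f(y)\ \text{ non-tangentially at $\sigma$-a.e. }y .
\end{equation}
Moreover,
\begin{equation}\label{offF}
f=1\quad\sigma\text{-a.e. on }\bd\setminus F .
\end{equation}
Indeed, let $E\subset\bd\setminus F$ be compact, $\tau=\one_E\mu$ and $w=\K^V[\one_E\sigma]=\K^V[\theta\tau]$. Since $V_{u_\tau}\le V$, the function $(w-u_\tau)_+$ is subharmonic. It is bounded by the potential $\K[\tau]-u_\tau$, so it vanishes. Thus $w\le u_\nu$, which gives \eqref{offF}.

\medskip
\noindent{\bf Proof of Theorem \ref{t:main}(ii):}
As $\alpha>\alpha_\Omega$, we have $a(y,r)\le Cr^{2\ep}$ for some $\ep>0$. With (D), this implies subcriticality and \eqref{small}. By \eqref{fatou} and \eqref{offF}, it is enough to prove that $f(y)=1$ at every $y\in F$ where the limit in \eqref{fatou} holds.

For small $\delta>0$ choose $r\le\delta$ at which $s^{-\ep}a(y,s)$ is at least half of its supremum over $(0,\delta]$. Then \eqref{goodscale} holds with $C_1=2$. So there are $r_j\to0$ with
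\[
c\,r_j^{-\alpha}\le u_\nu(A_{r_j}(y))\le u(A_{r_j}(y))\le Cr_j^{-\alpha}.
\]
In particular $f(y)>0$. Along a subsequence, the domains $r_j^{-1}(\Omega-y)$ converge to a Lipschitz epigraph $\Pi$. The functions $r_j^\alpha u(y+r_j\,\cdot)$ converge locally uniformly to a positive solution $u_\infty$ of \eqref{eq} in $\Pi$, with $\rho$ replaced by $\rho_\Pi=\dist(\cdot,\partial\Pi)$. By \eqref{fatou}, the same rescalings of $u_\nu$ converge to $f(y)u_\infty$, which is therefore also a solution. Consequently
\begin{equation}\label{flat}
k(v)=k(f(y)v)\quad\text{in }\Pi,\qquad v:=\rho_\Pi^\alpha u_\infty .
\end{equation}
Up to this point we have not used strict monotonicity of $k$. With it, \eqref{flat} gives $f(y)=1$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t:main}(iii):}
Only sufficiency remains. By \eqref{nabla} there is $b>0$ such that, for each $T$,
\begin{equation}\label{power}
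k(\lambda t)\le C_T\lambda^bk(t)\qquad(0<\lambda\le1,\ 0<t\le T).
\end{equation}
Under \eqref{B} the equation is subcritical and $a$ is bounded. So \eqref{power} gives \eqref{small}, and \eqref{fatou}, \eqref{offF} are available.

\smallskip
\noindent{\bf Assertion 1.} \textit{There is $c>0$ such that, for $y\in\bd$ and small $r$,}
\[
u_\nu(A_r(y))\ge c\,\sigma(F\cap B_r(y))\,J_y(r)/\omega(y,r).
\]

Let $\tau=\ep J_y(r)\one_{F\cap B_r(y)}\sigma$, so that $\tau\le\nu$. We verify the hypothesis of Lemma \ref{l:local} for a small fixed $\ep$. Put
\[
s_i=2^{1-i}Lr\quad(i\ge0),\qquad D_i(x)=\tau(B_{s_i}(x))/\omega(x,2s_i),
\]
with $D_i(x)=0$ if $s_i\le\rho(x)$. By \eqref{Kup}, in $\Omega\cap B_{Lr}(y)$ we have
\[
\K[\tau]\le C\sum_i(\rho/s_i)^\gamma D_i\le C\max_i(\rho/s_i)^{\gamma/2}D_i .
\]
Hence $H(\K[\tau])\le C\rho^{-2}\sum_i(\rho/s_i)^{\gamma/2}D_i\,k(Cs_i^\alpha D_i)$. If $|x-z|<s_i$, then $B_{s_i}(x)\subset B_{2s_i}(z)$ and $\omega(x,2s_i)\ge\omega(z,s_i)$. So Fubini's theorem and \eqref{whit} give an inequality of Wolff type (cf.\ \cite{HW}):
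\begin{equation}\label{wolff}
\int_{B_{Lr}(y)}gH(\K[\tau])\,dx\le C\int\sum_ik\Big(Cs_i^\alpha\frac{\tau(B_{2s_i}(z))}{\omega(z,s_i)}\Big)d\tau(z).
\end{equation}

Fix $z\in\bd\cap B_r(y)$, and put $I_i=J_z(s_i)$ and $v_i=\inf_{Q_{s_i}(z)}\rho^\alpha u$. The sequence $\{I_i\}$ is nondecreasing, and $v_i\le C$. By Lemma \ref{l:J}, $I_0\sim J_y(r)$, $I_{i+1}\sim I_i$, and
\[
v_i\ge c\,s_i^\alpha I_i\frac{\sigma(B_{2s_i}(z))}{\omega(z,s_i)},\qquad k(v_i)\le C\,\frac{I_{i+1}-I_i}{I_i}.
\]
For small $\ep$, \eqref{power} shows that the sum in \eqref{wolff} is at most
\[
\sum_ik\Big(C\ep\frac{I_0}{I_i}v_i\Big)\le C\ep^bI_0^b\sum_i\frac{I_{i+1}-I_i}{I_{i+1}^{1+b}}\le C\ep^bI_0^b\int_{I_0}^\infty\frac{dt}{t^{1+b}}\le C\ep^b .
\]
Thus Lemma \ref{l:local} applies, and the assertion follows.

\smallskip
\noindent{\bf Assertion 2.} \textit{There is $c>0$ such that $u_\nu\ge cu$.}

By the Besicovitch differentiation theorem, $\sigma$-a.e.\ $y\in F$ satisfies
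\[
\lim_{r\to0}\frac{\sigma(F\cap B_r(y))}{\sigma(B_r(y))}=1,\qquad\liminf_{r\to0}\frac{\sigma(B_r(y))}{\omega(y,r)}>0 .
\]
Fix such a point. Put $r_n=2^{-n}r_0$, $\xi_n=A_{r_n}(y)$ and
\[
m_n=\sigma(B_{r_n}(y))\,r_n^{2-N}g^V(\xi_n)^{-2},\qquad S_n=\|\sigma\|+m_0+\dots+m_n .
\]
Splitting $\sigma$ over dyadic annuli about $y$ and using \eqref{KV}, we get $u(\xi_n)\le Cg^V(\xi_n)S_n$. Assertion 1, Lemma \ref{l:J}(i) and \eqref{g} give $u_\nu(\xi_n)\ge cg^V(\xi_n)m_n$ for large $n$.

Since $g^V\le g$, \eqref{g} also gives $m_n\ge c_y/g(\xi_n)\ge c_y'2^{\gamma n}$. Hence $S_n\ge2^{\gamma/2}S_{n-1}$ for infinitely many $n$, and for these $n$ we have $m_n\ge(1-2^{-\gamma/2})S_n$. So $\limsup_n u_\nu(\xi_n)/u(\xi_n)\ge c$, with $c$ independent of $y$. The assertion now follows from \eqref{fatou} and \eqref{offF}.

\smallskip
We finish with the convexity argument of \cite{MV98}. By Assertion 2, $w=u_\nu-\ep(u-u_\nu)$ satisfies $w\ge u_\nu/2$ for some $\ep>0$. It is a supersolution because $h$ is convex.

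If $\tau$ is concentrated on $F$, then $(\K[\tau]-w)_+\le\frac12(\K[2\tau]-u_\nu)_+$, so $\tau\in\CN(w)$. If $\tau\le\mu$ has compact support in $\bd\setminus F$, take a continuous $\phi$, $0\le\phi\le1$, equal to $1$ on this support and to $0$ near $F$. Then
\[
(\K[\tau]-w)_+\le(\K[\tau]-u_\nu)_++\ep\phi\,(u-u_\nu)+(1-\phi)\K[\tau].
\]
As $u$ and $u_\nu$ have the same trace, again $\tau\in\CN(w)$. By Lemma \ref{l:N}, $u_\tau\le w$ for every finite $\tau\le\nu$. Thus $u_\nu\le w$, which means that $u=u_\nu$. \qed

\subsection{\bf In smooth domains}\mbox{}

\smallskip
\noindent{\bf Proof of Theorem \ref{t:smooth}:}
Here $a(y,r)\sim r^{\alpha+1-N}$, and $g\sim\rho$ near $\bd$. Put $\lambda=\alpha(\alpha+1)$.

\smallskip
\emph{Sufficiency in} (i). The proof of Theorem \ref{t:main}(ii) applies up to \eqref{flat}, and now $\Pi=\{x_N>0\}$ after a rotation. Suppose that $f=f(y)<1$. Then $k$ is constant on $[fv(x),v(x)]$ for every $x\in\Pi$. So $k(v)=k(\sqrt f\,v)$ is locally constant in $\Pi$, and therefore equals a constant $\ell>0$. As $k(0+)=0$, the bounded function $v$ is also bounded away from zero. Thus
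\[
\Delta u_\infty=\ell x_N^{-2}u_\infty,\qquad u_\infty\sim x_N^{-\alpha}\quad\text{in }\Pi .
\]
Average $u_\infty$ over horizontal cubes whose side tends to infinity. A subsequence converges to a solution of $\psi''=\ell t^{-2}\psi$ with $\psi\sim t^{-\alpha}$ on $(0,\infty)$. This forces $\ell=\lambda$. So $k=\lambda$ on a nondegenerate interval, contrary to \eqref{root}.

\smallskip
\emph{Necessity in} (i). Theorem \ref{t:main}(i) gives (KO), (D) and the finiteness of $\Phi_c$, hence $\alpha>N-1$. In particular $k$ takes the value $\lambda$. If \eqref{root} fails, then $k=\lambda$ on an interval $(t_1,t_2)$. For $t$ in this interval put $\psi_\pm=t\rho^{-\alpha}\pm\rho^{1/2-\alpha}$. Near $\bd$,
\[
-\Delta\psi_\pm+H(\psi_\pm)=\pm(\alpha+\tfrac14)\rho^{-\alpha-3/2}+O(\rho^{-\alpha-1}).
\]
So $\psi_+$ is a supersolution and $\psi_-$ a subsolution in a strip $\{\rho<\delta\}$. Let $u_n$ be the solution in $\{\rho>1/n\}$ with boundary value $tn^\alpha$. By the proof of Lemma \ref{l:KO}(i), $\{u_n\}$ is locally bounded. By comparison, $\psi_--C\le u_n\le\psi_++C$ in $\{1/n<\rho<\delta\}$, with $C$ independent of $n$. In the limit we obtain a solution with $\rho^\alpha u\to t$ at $\bd$. These solutions are distinct, and all have trace $(\bd,0)$.

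\smallskip
(ii) Let $x\in\Omega$ and $d=\dist(x,F)=|x-y|$, $y\in F$. Condition \eqref{goodscale} holds at every scale, uniformly in $y$. By Corollary \ref{c:scale}, Lemma \ref{l:KO}(i) and Harnack's inequality, for each $\delta>0$,
\begin{equation}\label{cone}
U_F\sim d^{-\alpha}\quad\text{in }B_{3d}(y)\cap\{\rho\ge\delta d\}\cap\Omega,
\end{equation}
with constants depending on $\delta$. We may therefore assume that $\rho(x)/d$ is small. Let $z\in\bd$ be nearest to $x$, and let $R=c_1d$ with $c_1$ small and fixed. Lemma \ref{l:KO}(ii) gives $U_F\le C\rho\,d^{-\alpha-1}$ in $\Omega\cap B_{2R}(z)$, which is the upper estimate.

Let $B\subset\Omega$ be the ball of radius $R$ tangent to $\bd$ at $z$, and let $t=\dist(\cdot,\partial B)/R$. In $B$ we have $tR\le\rho\le2R$ and $U_F\le CR^{-\alpha}$. Hence
\[
V:=V_{U_F}\le R^{-2}W(t),\qquad W(t):=C\int_t^4s^{-3}k(Cs^\alpha)\,ds .
\]
By (D), $\int_0^1tW(t)\,dt<\infty$. Define $\psi$ by $\psi''=2tW+4N$, $\psi(0)=0$, $\psi'(0)=1$, and choose $t_0\in(0,1/2]$ with $\psi'(t_0)\le2$. In the shell $B\cap\{t<t_0\}$,
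\[
R^2\Delta[\psi(t)]=\psi''-\frac{N-1}{1-t}\psi'\ge2tW\ge W\psi .
\]
Thus $\psi(t)$ is $L^V$-subharmonic there. By \eqref{cone} and the maximum principle, $U_F\ge cd^{-\alpha}\psi(t)\ge cd^{-\alpha}t$ in the shell. Since $t(x)=\rho(x)/R$, this is the lower estimate.

\smallskip
(iii) Suppose that $u>0$ and let $V=V_u$. By (A2), $u=u(x_0)K^V_y$. So $\rho^\alpha u\sim u(x_0)a(y,r)J_y(r)$ in $Q_r(y)$, by Lemma \ref{l:J}(ii). As $a\ge c>0$, Lemma \ref{l:KO}(i) shows that $J_y$ is bounded. But $\rho^\alpha u$ is also bounded away from zero on these balls, so $J_y$ is unbounded by Lemma \ref{l:J}(iv). This is a contradiction. \qed

\section{\bf Very singular solutions at the critical value}

In this section $N=\alpha=2$. Let $\varphi(t)$ be smooth and nondecreasing for large $t$, with $\varphi',\varphi'',\varphi'''\to0$ at infinity and $\int^\infty(\varphi'')^2dt<\infty$. Let $\Omega$ be a simply connected domain of diameter at most $1$, smooth away from $0$, which near $0$ coincides with
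\[
\Big\{2^{-t}e^{i\vartheta}:\ |\vartheta|<\frac{\pi}{2(2-\varphi'(t))}\Big\}.
\]
It is piecewise $C^1$, with a right angle at $0$.

We use Warschawski's theorem \cite{Wa}. Consider a symmetric half-strip of width $\Theta(s)$, with $\Theta'\to0$ and $\int^\infty(\Theta')^2\Theta^{-1}ds<\infty$. A conformal map onto a straight half-strip of width $\pi$, fixing $+\infty$, has real part $\pi\int^s\Theta^{-1}+O(1)$. In logarithmic coordinates, and in view of \eqref{g}, this gives
\begin{equation}\label{aex}
a(0,2^{-t})\sim2^{-\varphi(t)} .
\end{equation}
For $y\ne0$ we have $a(y,r)\sim a(0,r)$ if $r\ge|y|$. If $r\le|y|$, then $a(y,r)\sim a(0,|y|)\,r/|y|$, because the boundary is uniformly $C^2$ at scale $|y|$ near $y$. Hence
\begin{equation}\label{aex2}
a(y,r)\le Ca(0,r)\quad\text{for all }y\in\bd,\ r\le1 .
\end{equation}
Since $\varphi(t)=o(t)$, it follows that $\alpha_\Omega=2$.

\begin{remark}
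Take $\varphi(t)=\sqrt t$. By Corollary \ref{c:power}, the generalized problem for $\Delta u=u^2$ is uniquely solvable in this domain. In a square, where also $\alpha_\Omega=2$, it is not. So both outcomes occur at $\alpha=\alpha_\Omega$.
\end{remark}

\noindent{\bf Proof of Theorem \ref{t:example}:}
Let $T_j=2^{j^2}$ and $n_j=2\sum_{1\le i<j}T_i$. Let $\varphi=j^3$ on $[n_j,n_j+T_j]$. On $[n_j+T_j,n_{j+1}]$ let $\varphi$ increase to $(j+1)^3$, with $|\varphi^{(l)}|\le Cj^2T_j^{-l}$ for $l=1,2,3$. This fixes $\Omega$.

Let $k_0:[0,\infty)\to[0,1]$ be continuous and nondecreasing, and let $m\in[1,2]$. On the cone of nonnegative continuous functions in $\Omega$, with the topology of locally uniform convergence, consider the map
\[
w\mapsto mK_0^{V},\qquad V=\rho^{-2}k_0(\rho^2w),
\]
where $K^V_0$ has its pole at the origin. The range is relatively compact by Harnack's inequality. The map is continuous by (A2) and the uniform bound $K^V_0\le C_rg$ outside $B_r(0)$. By the Schauder--Tychonoff theorem it has a fixed point $u$. Then $u$ vanishes on $\bd\setminus\{0\}$, $u(x_0)=m$ and $\Delta u=\rho^{-2}k_0(\rho^2u)u$.

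Let $I_n=J_0(2^{-n})$, formed with the potential of this fixed point. By Lemma \ref{l:J}, \eqref{annulus} and \eqref{aex}, there are $n_*,c_0,C_0$, \emph{independent of $k_0$ and $m$}, with the following properties. We have $I_{n_*}\le C_0$, and $\rho^2u\le C_0$ where $|x|\ge2^{-n_*}$. For $n\ge n_*$,
\begin{gather}
\rho^2u\le C_02^{-\varphi(n)}I_n\quad\text{where }2^{-n-1}\le|x|\le2^{-n},\label{vbound}\\
c_0I_n\,k_0(c_02^{-\varphi(n)}I_n)\le I_{n+1}-I_n\le C_0I_n\,k_0(C_02^{-\varphi(n)}I_n).\label{rec}
\end{gather}
For a large integer $j_0$ we now choose
\[
k_0(t)=\sum_{j\ge j_0}\frac1{T_j}\Big(1-\frac{s_j}t\Big)_+^2,\qquad s_j=\frac{c_0}2\Big(1+\frac{c_0}4\Big)^{j-j_0}2^{-j^3}.
\]
The $s_j$ decrease to $0$, $k_0\le2/T_{j_0}$, and
\begin{equation}\label{k0}
k_0(t)\ge\frac1{4T_j}\ \text{ if }t\ge2s_j,\qquad k_0(t)\le\frac2{T_{j+1}}\ \text{ if }t\le s_j .
\end{equation}

\noindent{\bf Assertion.} \textit{For $j\ge j_0$, $\ I_{n_j}\ge(1+c_0/4)^{j-j_0}$ and $I_{n_{j+1}}\le e^{4C_0j}$.}

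The first inequality is trivial for $j=j_0$. If it holds for $j$, then $c_02^{-\varphi(n)}I_n\ge2s_j$ for $n_j\le n<n_j+T_j$. By \eqref{rec} and \eqref{k0}, these $T_j$ steps multiply $I_n$ by at least $1+c_0/4$.

Since $n_{j_0+1}\le4T_{j_0}$, \eqref{rec} gives $I_{n_{j_0+1}}\le C_0e^{8C_0}$. So the second inequality holds for $j=j_0$ if $j_0$ is large. Let $j>j_0$ and $n\ge n_j$. As long as $I_n\le e^{4C_0j}$ we have, again for large $j_0$,
\[
C_02^{-\varphi(n)}I_n\le C_02^{-j^3}e^{4C_0j}\le\tfrac12c_02^{-(j-1)^3}\le s_{j-1},
\]
and hence $I_{n+1}\le(1+2C_0/T_j)I_n$. Starting from $I_{n_j}\le e^{4C_0(j-1)}$, we can apply this $2T_j$ times. The assertion follows.

\smallskip
By the assertion and \eqref{vbound}, $\rho^2u\le t_*$ in $\Omega$, with $t_*$ independent of $m$. Let $h$ be odd, with
\[
h(t)=t\,k_0(t)+(t-t_*)_+^2\qquad(t\ge0).
\]
Each function $(t-s)_+^2/t$ is convex and $C^1$, with derivative in $[0,1]$. So $h$ is convex and $C^1$. It satisfies \eqref{h} and (KO), and $u$ solves \eqref{eq}.

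Given $c>0$, we have $c2^{-j^3}\le s_j\le t_*$ for large $j$. For these $j$, \eqref{k0} gives
\[
\int_{n_j}^{n_{j+1}}k(c2^{-\varphi(t)})\,dt\le4T_j/T_{j+1},
\]
which is summable. By \eqref{aex} and \eqref{aex2}, every integral \eqref{Phi} converges uniformly. Hence (D) holds, and the equation is stable by Theorem \ref{t:finite}.

Finally, $\int_\Omega gH(u)\,dx=m\lim_n(I_n-1)=\infty$, so the trace of $u$ is not a finite measure. By Proposition \ref{p:trace} it is $(\{0\},0)$. Since $u(x_0)=m$ is arbitrary in $[1,2]$, the theorem is proved. \qed

\section{\bf Appendix}

\noindent{\bf Proof of Lemma \ref{l:harnack}:}
There is $C_0$, independent of $u$, such that
\[
C_0^{-1}k(u/C_0)\,u\le\Delta u\le C_0k(C_0u)\,u\quad\text{in }B_{10R}(x).
\]
Let $\Gamma\ge\max(2,C_0)$, $t_j=\Gamma^jm$ and $\ell_j=k(t_{j+2})^{-1/2}$. The function $w=\min(u,t_{j+1})$ satisfies $\Delta w\le C_0\ell_j^{-2}w$. So its mean over a ball $B_{2s}(\xi)\subset B_{10R}(x)$ with $s\le\ell_j$ is at most $C_1w(\xi)$, where $C_1=C_1(N,C_0)$. We take $\Gamma\ge16^NC_1$. Then, for such balls,
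\begin{equation}\label{dens}
u(\xi)\le t_j\ \Longrightarrow\ |\{u\ge t_{j+1}\}\cap B_{2s}(\xi)|\le16^{-N}|B_{2s}(\xi)| .
\end{equation}
Define $d_0=2R$, $s_j=\min(d_j,\ell_j)$ and $d_{j+1}=d_j-s_j/4$. These numbers are independent of $u$, and $\sum_js_j\le8R$.

\smallskip
\noindent{\bf Assertion 1.} \textit{For $z\in B_{2R}(x)$ and $j\ge0$ there is $\xi$ with $|\xi-z|\le d_j$ and $u(\xi)\le t_j$.}

For $j=0$ take $\xi=x$. Suppose that $\xi$ serves for $j$. If $|\xi-z|\le d_{j+1}$, it also serves for $j+1$. Otherwise move from $\xi$ a distance $s_j/2$ toward $z$, and take the ball of radius $s_j/4$ about the new point. It fills a fraction $8^{-N}$ of $B_{2s_j}(\xi)$. By \eqref{dens} it contains a point where $u<t_{j+1}$, and that point is within $d_{j+1}$ of $z$.

\smallskip
\noindent{\bf Assertion 2.} \textit{There is $C_2\ge1$ such that, if $z\in B_{2R}(x)$, $u(z)\ge t_{j+4}$ and $C_2s_j\le R$, then $u\ge2u(z)$ somewhere in $\bar B_{C_2s_j}(z)$.}

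Suppose that $s_j=d_j$. Then $B_{s_j}(z)\subset B_{2s_j}(\xi)$, with $\xi$ as in Assertion 1. By \eqref{dens} and subharmonicity, $u(z)\le t_{j+1}+\frac14\max_{\bar B_{s_j}(z)}u$, which gives the claim.

Suppose that $s_j=\ell_j$. Then $w=(u-t_{j+3})_+$ satisfies $\Delta w\ge C_0^{-1}s_j^{-2}w$ and $w(z)\ge u(z)/2$. Comparison with the radial solution of the corresponding linear equation gives $\max_{\bar B_{C_2s_j}(z)}w\ge4w(z)$ for a suitable $C_2=C_2(N,C_0)$.

\smallskip
Choose $j_1$ so that $C_2(1+\log_2\Gamma)\sum_{j\ge j_1}s_j<R$. Suppose that $u(z_0)\ge t_{j_1+4}$ for some $z_0\in B_R(x)$. Apply Assertion 2 repeatedly, at $z_i$ with the index $j$ for which $t_{j+4}\le u(z_i)<t_{j+5}$. This gives points $z_i$ with $u(z_{i+1})\ge2u(z_i)$. Each index is used at most $1+\log_2\Gamma$ times, so all the $z_i$ lie in $B_{2R}(x)$. This contradicts the continuity of $u$. Hence $u<t_{j_1+4}$ in $B_R(x)$. \qed

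\end{document}
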